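\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\dom}{dom}

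\title{The van Est Map on Geometric Stacks\\ with Exceptional Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The van Est isomorphism theorem for a surjective submersion of stacks requires every fiber to be $n$-connected. We improve it in three ways. First, we show that the van Est map is an isomorphism up to degree $n$, and injective in degree $n+1$, as soon as the fibers with reduced homology in degree $q$ lie over a set of depth greater than $n-q$. In the holomorphic category, with coefficients such as a vector bundle or $\C^*$, it is enough that this set have Hausdorff measure zero in real codimension $2(n-q)$. Thus some fibers may be disconnected or empty, however large $n$ is. The bound is sharp, and we describe the image in degree $n+1$.

Secondly, with no hypothesis on the fibers, we give a spectral sequence which computes the foliated cohomology from their homology. Thirdly, for tame maps (algebraic ones, for example) and an arbitrary module, we give a condition on the fibers which is necessary and sufficient for the theorem to hold after every submersive base change. No such condition exists for general maps. The isomorphism theorem also holds for higher groupoids and double groupoids.
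\end{abstract}

\section{Introduction and Applications}

\subsection{Some History and Motivation}

Van Est \cite{vanEst} showed that a Lie group and its Lie algebra have the same cohomology in a range determined by the connectivity of the group. Weinstein and Xu \cite{WX} carried the comparison map over to Lie groupoids, and Crainic \cite{Crainic} proved the corresponding isomorphism theorem. Lackman \cite{L1,L2} extended the theory to coefficients in a module, to the holomorphic category, and to maps of stacks. In his formulation a map $\cH\to\cG$ foliates $\cH$, and the van Est map
\[
VE:H^*(\cG,M)\to H^*(\cD,M)
\]
takes values in the cohomology of this foliation $\cD$. Let us call a map of graded groups an \emph{$n$-isomorphism} if it is bijective in degrees $\le n$ and injective in degree $n+1$. The main theorem of \cite{L2} is the following.

\begin{theorem}[Lackman]\label{old}
For a surjective submersion of smooth or holomorphic stacks with $n$-connected fibers, and any module $M$, the map $VE$ is an $n$-isomorphism. A class of degree $n+1$ is in its image if and only if it vanishes on every fiber.
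\end{theorem}

There are also van Est theorems for derived stacks \cite{Nuiten}, for strict Lie $2$-groups \cite{AC} and for higher Lie groupoids \cite{CdH} (see also \cite{Dorsch}). The underlying statement about submersions of manifolds is due to Buchdahl \cite{Buchdahl} and Bernstein--Lunts \cite{BL}. Meinrenken \cite{Meinrenken} has recently given a direct proof for pullbacks of smooth and holomorphic Lie algebroids. As far as we know, all of these isomorphism theorems constrain every fiber. This leaves three questions.
\begin{enumerate}
\item The fibers of a submersion can jump, and a single disconnected fiber makes Theorem \ref{old} inapplicable. How much do a few exceptional fibers really matter?
\item What happens above degree $n+1$, when the map is not a fiber bundle?
\item For a given module, which condition on the fibers is necessary as well as sufficient?
\end{enumerate}

\subsection{Generalizing the Isomorphism Theorem}

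Let $\cH\to\cG$ be a submersion of smooth or holomorphic stacks, not necessarily surjective, presented by $f:H\to G$. Let $F_x$ be the fiber over $x\in G^0$, and let $M$ be a $G$-module. We take homology with coefficients in $R=\Z$; if $M$ is a representation, $R=\Q$ is allowed as well. The \emph{exceptional sets} are
\[
\Sigma_q=\{x\in G^0:\tilde H_q(F_x;R)\neq0\},\qquad q\ge-1 .
\]
Thus $\Sigma_{-1}$ records the empty fibers and $\Sigma_0$ the disconnected ones. These sets need not be closed. The \emph{depth} of a set is, roughly, the first degree in which $\cO(M)$ has local cohomology supported in it. Section \ref{basics} defines this precisely, along with separated and regular modules. Representations, local systems and the modules $G^0\times A$, with $A$ an abelian Lie group, are separated and regular.

\begin{theorem}[Main Theorem]\label{main}
Let $n\ge0$, and suppose that
\begin{equation}\label{hyp}
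\dep\Sigma_q>n-q\qquad\text{for }-1\le q\le n .
\end{equation}
Then $VE$ is an $n$-isomorphism. A class of degree $n+1$ is in its image if and only if it vanishes over a neighborhood of each point of $G^0$. If $\dep\Sigma_q>n+1-q$ for all $q\le n$, it is enough that the class vanish on each fiber.

Condition \eqref{hyp} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is arbitrary, and $\Sigma_q$ is empty for $q\le n$;
\item[(b)] $M$ is separated, $\Sigma_n$ has empty interior, and $\Sigma_q$ is empty for $q<n$;
\item[(c)] we are in the holomorphic category, $M$ is regular, $\Sigma_n$ has empty interior, and $\Sigma_q$ has Hausdorff measure zero in real codimension $2(n-q)$ for $q<n$.
\end{enumerate}
\end{theorem}

Case (a) contains all of Theorem \ref{old}. Case (b) gains one degree, and in case (c) the gain can be arbitrarily large. If the $\Sigma_q$ are analytic, the condition in (c) reads $\operatorname{codim}_\C\Sigma_q>n-q$. None of the inequalities \eqref{hyp} can be weakened, for any module (Example \ref{sharp}).

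A single map of cohomology groups can be bijective by accident, so a converse has to be local. We say that $VE$ is a \emph{universal} $n$-isomorphism if the van Est map of $T\times_\cG\cH\to T$ is an $n$-isomorphism for every submersion $T\to G^0$. This is what we will deduce from \eqref{hyp}, and it implies that $VE$ itself is an $n$-isomorphism. We call $f$ \emph{tame} if the homology of its fibers is locally constant along the strata of a stratification (Definition \ref{tame}).

\begin{theorem}\label{exact}
Let $f$ be tame and let $M$ be any module. For a stratum $Z$, let $F_Z$ be the fiber over one of its points. Then $VE$ is a universal $n$-isomorphism if and only if
\[
\tilde H^q\big(F_Z;\,H^j_{Z_T}(T,\cO(M))\big)=0\qquad\text{whenever }q+j\le n,
\]
for every stratum $Z$ and every submersion $T\to G^0$, where $Z_T$ is the preimage of $Z$.

For a representation of positive rank, this says that $\tilde H_q(F_Z;\Q)=0$ for $q\le n-\delta(Z)$. Here $\delta(Z)=\operatorname{codim}_\C Z$ in the holomorphic category, and $\delta(Z)=\min(\operatorname{codim}Z,1)$ in the smooth category.
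\end{theorem}

Some tameness is unavoidable. Example \ref{wild} gives two submersions with isomorphic fibers over each point, of which only one has a universal $0$-isomorphism as its van Est map.

\subsection{Rough Explanation of the Proof}

The cohomology of a fiber says little about nearby fibers. A homology class, however, is compact and can be pushed into them. The groups $H_q(F_x;R)$ therefore form a sheaf $\cL_q$ on $\cG$, and for every submersion we obtain a spectral sequence
\begin{equation}\label{ss}
E_2^{p,q}=\Ext^p_\cG(\cL_q,\cO(M))\ \Longrightarrow\ H^{p+q}(\cD,M).
\end{equation}
This answers the second question. A sheaf whose stalks vanish outside a set of depth $c$ has no $\Ext$ groups below degree $c$, which leads to \eqref{hyp}. Case (c) then rests on a removable singularity theorem, proved in the appendix.

Several of these ideas have older sources. For Hausdorff manifolds, \eqref{ss} is a form of Verdier duality \cite[Ch.~III]{KS}. Trading connectivity against depth goes back to Grothendieck's Lefschetz theorems \cite{SGA2}. The inequality $\operatorname{codim}\Sigma_q>n-q$ is the support condition for perverse sheaves, familiar from holonomic systems \cite[Ch.~X, XI]{KS}. In case (b), surjectivity in degree $n$ is close to what the period criteria of \cite{Crainic,L1} already give.

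\subsection{Applications}

The classical van Est map of a Lie groupoid is the one associated to $G^0\to[G^0/G]$, whose fibers are the source fibers \cite{L2}. Hence:

\begin{corollary}\label{classical}
Let $G$ be a holomorphic Lie groupoid with Lie algebroid $\mathfrak g$, and let $M$ be a regular module. Suppose that for $0\le q\le n$, the group $\tilde H_q(s^{-1}(x);R)$ vanishes for all $x$ outside an analytic set of codimension greater than $n-q$. Then $H^*(G,M)\to H^*(\mathfrak g,M)$ is an $n$-isomorphism.
\end{corollary}

For example, suppose that the source fibers are connected outside an analytic set of codimension two, and that $H_1$ of the generic one vanishes. Taking $M=G^0\times\C^*$, we find that every rank one representation of $\mathfrak g$ integrates to $G$, uniquely up to isomorphism. Example \ref{quadric} gives groupoids with disconnected source fibers to which the corollary applies with arbitrarily large $n$.

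We also obtain the van Est theorem for double Lie groupoids conjectured at the end of \cite{L2}, for coefficients in an abelian Lie group and under the weaker hypothesis \eqref{hyp}.

\subsection{Structure of the Paper}

Section \ref{basics} contains the definitions and the estimates of depth. Section \ref{homology} constructs \eqref{ss}, and Section \ref{proofs} proves Theorems \ref{main} and \ref{exact}. Section \ref{examples} consists of examples, and Section \ref{higher} treats higher and double groupoids. The complex analysis is in the appendix, which is independent of the rest.

\section{Basics of Submersions, Modules and Depth}\label{basics}

\noindent\textbf{Notation:} Manifolds and maps are either all smooth or all holomorphic. Manifolds are second countable but need not be Hausdorff. We write $G_\bullet$ for the nerve of a Lie groupoid $G\rightrightarrows G^0$, and $\cG=[G^0/G]$. The homology of a Lie groupoid is that of the total singular chain complex of its nerve. It agrees with the homology of the classifying space and is Morita invariant \cite{Behrend}.

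\subsection{Submersions and Modules}

\begin{definition}
A homomorphism $f:H\to G$ is a \emph{submersion} if $H^0\to G^0$ is a submersion and $(f,s):H_1\to G_1\times_{G^0}H^0$ is a surjective submersion. A map of stacks is a submersion if it has such a presentation. $\blacksquare$
\end{definition}

This is the definition in \cite{L2}, without the surjectivity of $H^0\to G^0$. All the maps $H_p\to G_p$ are submersions. For a map $T\to G^0$, the stack $T\times_\cG\cH$ is presented by the Lie groupoid $T\times_{G^0}\ker f$, and its projection $f_T$ to $T$ is again a submersion. When $T$ is a point $x$ we get the fiber $F_x$.

A \emph{$G$-module} is a family of abelian Lie groups $M\to G^0$ on which $G$ acts by homomorphisms. We write $\cO(M)$ for the sheaf of sections of $M$, and of any of its pullbacks. In particular we have a sheaf $\cO(M)$ on $G_\bullet$, whose cohomology is $H^*(\cG,M)$.

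\begin{definition}[\cite{L2}]
The \emph{foliated cohomology} of $f$ is
\[
H^*(\cD,M)=H^*(H_\bullet,f^{-1}\cO(M)),
\]
and $VE$ is the inverse image map. For $f_T$ we write $\cD_T$ and $VE_T$. A class \emph{vanishes over $T$} if its pullback to $H^*(\cD_T,M)$ is zero. $\blacksquare$
\end{definition}

Let $\mathfrak m$ be the bundle of Lie algebras of $M$. By the Poincar\'e lemma, $H^*(\cD,M)$ is the hypercohomology of the leafwise complex $\cO(M)\to\Omega^1_f(\mathfrak m)\to\Omega^2_f(\mathfrak m)\to\cdots$.

The map $\exp:\mathfrak m\to M$ is \'etale, so $\ker(\exp)$ and $M/\exp(\mathfrak m)$ are \'etale spaces over $G^0$. Their sheaves of sections are the kernel and cokernel of $\cO(\mathfrak m)\to\cO(M)$.

\begin{definition}
A module is \emph{separated} if its zero section is closed. It is \emph{regular} if, in addition, $\ker(\exp)$ and $M/\exp(\mathfrak m)$ are covering spaces of $G^0$. $\blacksquare$
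\end{definition}

Both properties are preserved by pullback.

\subsection{Depth}

If $Z$ is a locally closed subset of $T$ and $B$ is a sheaf or a complex, then $B_Z$ denotes the restriction of $B$ to $Z$, extended by zero. Local cohomology is $H^j_Z(T,S)=\Ext^j(R_Z,S)$. It does not change if $T$ is replaced by an open neighborhood of $Z$.

\begin{definition}
The \emph{depth} of a set $\Sigma\subset G^0$ is the supremum of the integers $c$ such that $H^j_Z(T,\cO(M))=0$ for all $j<c$, all submersions $T\to G^0$, and all locally closed $Z\subset T$ which map into $\Sigma$. $\blacksquare$
\end{definition}

The empty set has infinite depth. We say that $\Sigma$ has \emph{Hausdorff measure zero in real codimension $c$} if its $(N-c)$-dimensional Hausdorff measure vanishes in every chart of real dimension $N$. For $c\ge N$ this means that $\Sigma$ misses the chart. The property passes to preimages under submersions, because the product of $[0,1]^l$ with a set of diameter $r$ is covered by $O(r^{-l})$ sets of diameter $O(r)$.

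\begin{proposition}\label{depth}
\begin{enumerate}
\item If $M$ is separated and $\Sigma$ has empty interior, then $\dep\Sigma>0$.
\item In the holomorphic category, if $M$ is regular, $k\ge1$, and $\Sigma$ has Hausdorff measure zero in real codimension $2k$, then $\dep\Sigma>k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\subset T$ be as in the definition. We may assume that $Z$ is closed. In the first case $Z$ is nowhere dense, since submersions are open. A section of a separated module which vanishes on a dense set is zero, so $H^0_Z=0$.

In the second case it suffices to show that the local cohomology sheaves vanish in degrees $\le k$. We may therefore assume that $T$ is open in $\C^d$, that $\mathfrak m$ is trivial, and that the kernel and cokernel of $\exp$ are constant, and we may replace $Z$ by its intersection with a small open ball. Then $Z=K\setminus K'$, where $K'\subset K$ are compact and $K$ has zero $2m$-dimensional measure, with $m=d-k$. If $m\le0$ then $K$ is empty. Otherwise Theorem \ref{removable} gives
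\[
H^j_Z(T,\cO(\mathfrak m))=0\qquad\text{for }j\le k .
\]
By Szpilrajn's theorem \cite[Ch.~VII]{HW}, a set of zero $2m$-dimensional measure has topological dimension less than $2m$. So $H^i_c(Z,\Z)=0$ for $i\ge2m$. For a constant sheaf $A$, Verdier duality gives
\[
R\Gamma_Z(T,A)\cong R\Hom(R\Gamma_c(Z,\Z),A)[-2d],
\]
whence $H^j_Z(T,A)=0$ for $j\le2k$. As $k+1\le2k$, the image of $\exp$ has no local cohomology in degrees $\le k$. The same holds for the cokernel of $\exp$, and therefore for $\cO(M)$.
\end{proof}

\begin{lemma}\label{ext}
Let $T\to G^0$ be a submersion, and let $B$ be a sheaf of $R$-modules on $T$ whose stalks vanish outside the preimage of $\Sigma$. Then $\Ext^j_T(B,\cO(M))=0$ for $j<\dep\Sigma$.
\end{lemma}

\begin{proof}
A local section of $B$ has locally closed support $Z$ lying over $\Sigma$, and it defines a map $R_Z\to B$. Summing over all local sections, we get an exact sequence
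\[
0\to B'\to\bigoplus_iR_{Z_i}\to B\to0,
\]
and $B'$ satisfies the same hypothesis as $B$. For $j<\dep\Sigma$, the group $\Ext^j$ of the middle term is $\prod_iH^j_{Z_i}(T,\cO(M))=0$. Hence $\Ext^j(B,\cO(M))$ is a quotient of $\Ext^{j-1}(B',\cO(M))$, and we conclude by induction on $j$.
\end{proof}

\section{The Homology of the Fibers}\label{homology}

In this section we describe the van Est map in all degrees. We use sheaves of $R$-modules on the site of all manifolds over $\cG$, as in \cite{BX,L2}. Such a sheaf $S$ restricts to an ordinary sheaf $S_T$ on each object $T$, and exactness is checked on the stalks of these restrictions. Restriction to the site of manifolds over $T$, and from there to the space $T$, are exact functors with exact left adjoints, so they preserve injectives. We write $R[T]$ for the free sheaf on the object $T$, and $\cM$ for the sheaf defined by $M$.

\subsection{Families of Simplices}

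\begin{definition}
Let $T$ be an object of the site and let $\pi:Y\to T$ be a submersion. A \emph{family of $j$-simplices} over an object $U$ is a morphism $a:U\to T$ together with a continuous map $U\times\Delta^j\to Y$ covering $a$. We denote by $C(Y/T)$ the chain complex of sheaves freely generated by these families. $\blacksquare$
\end{definition}

The stalk of $C(Y/T)$ at $u\in U$ is a direct sum of complexes $C_a(Y)$, indexed by the germs at $u$ of morphisms $a$ to $T$.

\begin{lemma}\label{simplices}
\begin{enumerate}
\item Evaluation at $u$ is a quasi-isomorphism from $C_a(Y)$ to the singular chain complex of $\pi^{-1}(a(u))$.
\item $R\Hom(C(Y/T),\cM)\simeq R\Gamma(Y,\pi^{-1}\cM_T)$, through a zigzag of chain maps which is natural for commutative squares from $(Y\to T)$ to $(Y'\to T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V\subset Y$ open, write $C(V)=C(V/T)$. Since $\Delta^j$ is compact, the germ at $u$ of a family lies in $V$ if and only if its value at $u$ does. Hence $C(V)$ is a subcomplex of $C(Y)$, and its formation commutes with finite intersections and increasing unions. For the same reason, the usual argument with barycentric subdivision applies to the stalks. It shows that $C(V)+C(V')\to C(V\cup V')$ is a quasi-isomorphism.

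Call $V$ a \emph{box} if it has the form $T'\times B$ in a submersion chart, with $T'\subset T$ open and $B$ open and convex. If $B$ is nonempty, contracting it shows that $C(V)\to R[T']$ is a homotopy equivalence.

Suppose that a property of open sets holds for boxes, passes from $V$, $V'$ and $V\cap V'$ to $V\cup V'$, and passes to unions of increasing sequences. Then it holds in turn for finite unions of boxes in one chart, for all open subsets of a chart, for finite unions of such sets, and for $Y$. The first assertion is such a property, by Mayer--Vietoris.

For the second, choose an injective resolution $\cM\to I$. Consider the complex of presheaves $P(V)=\Hom^\bullet(C(V),I)$ on $Y$, and its sheafification $P^+$. The augmentation gives a map $I(\pi(V))\to P(V)$, which is a quasi-isomorphism on boxes. It therefore induces a quasi-isomorphism $\pi^{-1}I_T\to P^+$. Writing $\mathbb G$ for the Godement resolution, we get natural maps
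\[
P(V)\longrightarrow\Gamma(V,\mathbb GP^+)\xleftarrow{\ \simeq\ }\Gamma(V,\mathbb G\pi^{-1}I_T).
\]
On a nonempty box the first map represents $R\Gamma(T',\cM_T)\to R\Gamma(T'\times B,\pi^{-1}\cM_T)$, which is a quasi-isomorphism by homotopy invariance \cite[\S2.7]{KS}. Both of its sides have Mayer--Vietoris sequences. Both take an increasing union to the limit of a tower of surjections, since $I$ is injective and Godement sheaves are flabby. So the first map is a quasi-isomorphism for $V=Y$.
\end{proof}

\subsection{The van Est Map in All Degrees}

Let $f:H\to G$ be any submersion. The nerve $G_\bullet$ is a simplicial object of the site, namely the \v Cech nerve of $G^0\to\cG$. Put
\[
C=\Tot C(H_\bullet/G_\bullet).
\]
Let $\tilde C$ be the augmented complex, with the constant sheaf $R$ in degree $-1$. We denote the homology sheaves of $C$ and $\tilde C$ by $\cL_q$ and $\tilde\cL_q$, and the restriction of $\tilde C$ to the space $G^0$ by $K$.

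\begin{theorem}\label{all}
The stalk of $\tilde\cL_q$ at $x\in G^0$ is $\tilde H_q(F_x;R)$. There is a spectral sequence \eqref{ss}, and a long exact sequence
\begin{equation}\label{les}
\cdots\to H^k(\cG,M)\xrightarrow{VE}H^k(\cD,M)\to\Ext^k_\cG(\tilde C,\cM)\to H^{k+1}(\cG,M)\to\cdots.
\end{equation}
For any map $a:T\to G^0$, restriction takes \eqref{les} to the corresponding sequence for $f_T$, whose third term is $\Ext^k_T(a^{-1}K,\cO(M))$, computed on the space $T$.
\end{theorem}

\begin{proof}
Applying Lemma \ref{simplices} in each simplicial degree gives $H^k(\cD,M)\cong\Ext^k_\cG(C,\cM)$. By naturality, $VE$ is induced by the augmentation
\[
C\to\Tot C(G_\bullet/G_\bullet)\simeq R[G_\bullet]\simeq R .
\]
This gives \eqref{les}, and \eqref{ss} is the hyper-Ext spectral sequence of $C$.

We now compute the stalk of $C$ at a point $u$ of an object $U$. Let $L$ be the nonempty set of germs at $u$ of morphisms from $U$ to $G^0$ in the site. Two elements $l,l'$ determine an arrow $g_{l'l}:l(u)\to l'(u)$, and the set of germs of morphisms to $G_p$ is $L^{p+1}$. Let $F_L$ be the groupoid with objects
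\[
\coprod_{l\in L}\{y\in H^0:f(y)=l(u)\},
\]
in which the arrows from $(l,y)$ to $(l',y')$ are the $h:y\to y'$ with $f(h)=g_{l'l}$. By Lemma \ref{simplices}, the stalk is quasi-isomorphic to the chain complex of the nerve of $F_L$.

For each $l$, the fiber $F_{l(u)}$ is an open full subgroupoid of $F_L$. It meets every orbit, because $(f,s)$ is surjective. Its inclusion is thus a Morita equivalence and induces an isomorphism in homology. (To stay with second countable groupoids, apply this to the finite subsets of $L$ containing $l$ and pass to the union.) This proves the first assertion.

Finally, work on the site of manifolds over $T$. The inclusion of $f_T$ in $f$ gives a map from the complex of $f_T$ to the restriction of $C$, compatible with the pullback of foliated classes. On stalks it is the inclusion just considered, so it is a quasi-isomorphism. The same computation shows that, for $b:U\to T$, the map $(ab)^{-1}K\to\tilde C_U$ is a quasi-isomorphism. Hence the restriction of $\tilde C$ to this site is obtained from $a^{-1}K$ by the left adjoint of restriction to the space $T$. Adjunction identifies the $\Ext$ groups.
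\end{proof}

\section{The van Est Isomorphism Theorem}\label{proofs}

\subsection{Proof of the Main Theorem}

Fix $n\ge0$. We consider chain complexes of sheaves on $G^0$ which vanish in sufficiently negative degrees. Call such a complex $B$ \emph{negligible} if
\[
\Ext^k_T(a^{-1}B,\cO(M))=0
\]
for all $k\le n$ and all submersions $a:T\to G^0$. It is equivalent to ask that the $\Ext$ sheaves vanish in these degrees, so the property is local on $G^0$. By Theorem \ref{all}, $VE$ is a universal $n$-isomorphism if and only if $K$ is negligible.

\begin{lemma}\label{descent}
Suppose that $K$ is negligible. Then $VE$ is an $n$-isomorphism, and the following are equivalent for $\alpha\in H^{n+1}(\cD,M)$:
\begin{enumerate}
\item $\alpha$ is in the image of $VE$;
\item $\alpha$ vanishes over a neighborhood of each point of $G^0$;
\item the image of $\alpha$ in $\Ext^{n+1}_{G^0}(K,\cO(M))$ is zero.
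\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_p:G_p\to G^0$ be the first vertex, which is a submersion. The resolution $R[G_\bullet]\to R$ gives a spectral sequence
\[
E_1^{p,k}=\Ext^k_{G_p}(a_p^{-1}K,\cO(M))\ \Longrightarrow\ \Ext^{p+k}_\cG(\tilde C,\cM),
\]
whose terms vanish for $k\le n$. So $\Ext^k_\cG(\tilde C,\cM)$ is zero for $k\le n$, and it injects into $E_1^{0,n+1}$ for $k=n+1$. By \eqref{les}, $VE$ is an $n$-isomorphism and (1) is equivalent to (3).

Next, (1) implies (2) because a class of positive degree on $G^0$ is locally zero. Lastly, the lower $\Ext$ sheaves vanish, so $\Ext^{n+1}_{G^0}(K,\cO(M))$ is the group of sections of the $\Ext$ sheaf of degree $n+1$. Hence (2) implies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a submersion $a:T\to G^0$, consider the spectral sequence
\begin{equation}\label{localss}
E_2^{p,q}=\Ext^p_T(a^{-1}\tilde\cL_q,\cO(M))\ \Longrightarrow\ \Ext^{p+q}_T(a^{-1}K,\cO(M)),
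\end{equation}
where $p\ge0$ and $q\ge-1$. The stalks of $\tilde\cL_q$ vanish outside $\Sigma_q$. By Lemma \ref{ext} and \eqref{hyp}, we have $E_2^{p,q}=0$ for $p+q\le n$. Thus $K$ is negligible, and Lemma \ref{descent} gives the first two assertions.

Now suppose that $\dep\Sigma_q>n+1-q$ for $q\le n$. The only term of total degree $n+1$ which can be nonzero is $E_2^{0,n+1}$, so the edge map
\[
\Ext^{n+1}_{G^0}(K,\cO(M))\to\Hom(\tilde\cL_{n+1},\cO(M))
\]
is injective. Let $\varphi$ be the homomorphism obtained from a class $\alpha$. The edge map may be formed on the site of manifolds over $G^0$, where it commutes with restriction to a point $x$. So for a local section $\gamma$ of $\tilde\cL_{n+1}$, the value of $\varphi(\gamma)$ at $x$ is the pairing of $\alpha|_{F_x}\in H^{n+1}(F_x;M_x)$ with $\gamma_x$. If $\alpha$ vanishes on every fiber, then $\varphi=0$, and $\alpha$ is in the image of $VE$ by Lemma \ref{descent}.

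Case (a) is clear, and cases (b) and (c) follow from Proposition \ref{depth}.
\end{proof}

\subsection{The Converse for Tame Maps}

\begin{definition}\label{tame}
A \emph{stratification} of $G^0$ is a locally finite partition into connected, locally closed submanifolds $Z$, such that $\bar Z\setminus Z$ is contained in a union of strata of larger codimension. The strata are complex in the holomorphic case. We say that $f$ is \emph{tame} (up to degree $n$) if there is a stratification on whose strata the sheaves $\tilde\cL_q$, $q\le n$, are locally constant. $\blacksquare$
\end{definition}

Submersions of complex algebraic groupoids are tame. Indeed, a morphism of varieties is a topological fiber bundle over each stratum of some stratification of its target \cite[Cor.~5.1]{Verdier}. Apply this to the finitely many levels of the nerve of $\ker f$ which affect the sheaves in question.

\begin{proof}[Proof of Theorem \ref{exact}]
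Truncating $K$ so as to kill its homology above degree $n$ does not change $\Ext^k$ for $k\le n$. We may thus assume that $K$ is bounded, with locally constant homology on each stratum.

We claim that $K$ is negligible if and only if every $K_Z$ is. Note that in a distinguished triangle $B'\to B\to B''$ with $B'$ negligible, $B$ is negligible if and only if $B''$ is. Let $U_c$ be the open union of the strata of codimension less than $c$. Locally, $K_{U_c}$ is a finite iterated extension of the complexes $K_Z$ with $Z\subset U_c$, so it is negligible if they are. Taking $c$ large gives one direction.

Conversely, let $K$ be negligible, and let $Z$ have codimension $c$. By induction on $c$ we may assume that $K_{U_c}$ is negligible. The triangle
\[
K_{U_c}\to K\to K_{G^0\setminus U_c}
\]
shows that the third term is negligible. It agrees with $K_Z$ on an open neighborhood of $Z$, and the $\Ext$ groups of $K_Z$ may be computed over that neighborhood. This proves the claim.

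Fix $x\in Z$. A bounded complex on $Z$ with locally constant homology is locally isomorphic to a constant complex. So $K_Z$ is negligible if and only if $(K_x)_Z$ is, where $K_x$ is the stalk. For a submersion $T\to G^0$ we have
\[
R\Hom_T\big((K_x)_{Z_T},\cO(M)\big)=R\Hom_R\big(K_x,R\Gamma_{Z_T}(T,\cO(M))\big).
\]
A complex of $R$-modules is quasi-isomorphic to its cohomology. Therefore, in degree $k\le n$, the cohomology of the right side is
\[
\bigoplus_{q+j=k}\tilde H^q\big(F_x;H^j_{Z_T}(T,\cO(M))\big).
\]
This proves the first assertion.

For a representation, the local cohomology groups are rational vector spaces. They vanish for $j<\delta(Z)$, by Proposition \ref{depth}. It remains to see that they are nonzero for $j=\delta(Z)$ when $T$ is a small chart adapted to $Z$. This is clear if $Z$ is open. If $Z=\{z_1=\cdots=z_c=0\}$ in a polydisc, Laurent expansion shows that $1/(z_1\cdots z_c)$ defines a nonzero class in $H^c_Z(T,\cO)$. In the smooth case, a function on $T\setminus Z$ which does not extend to $T$ defines a nonzero class in $H^1_Z(T,\cO)$.
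\end{proof}

\section{Examples}\label{examples}

The first example shows how much can be gained, and the others show that the theorems cannot be strengthened.

\begin{exmp}[The universal quadric]\label{quadric}
Let $X$ be the space of quadratic forms on $\C^N$, with $N\ge2$, and let
\[
Y=\{(Q,v)\in X\times\C^N:Q(v)=1\}.
\]
The projection $Y\to X$ is an algebraic submersion. The fiber over a form of rank $r$ is homotopy equivalent to $S^{r-1}$; it is disconnected for $r=1$ and empty for $r=0$. So Theorem \ref{old} applies neither to $[Y/GL_N]\to[X/GL_N]$ nor to the classical van Est map of the groupoid $Y\times_XY\rightrightarrows Y$.

The forms of rank $r=N-s$ have codimension $s(s+1)/2$, and
\[
(r-1)+\frac{s(s+1)}2=N-1+\frac{s(s-1)}2\ge N-1 .
\]
By Theorem \ref{main}, both van Est maps are $(N-2)$-isomorphisms for every regular module. By Theorem \ref{exact}, this is the exact universal range for representations of positive rank.
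\end{exmp}

\begin{exmp}[Sharpness]\label{sharp}
Let $Z\subset T$ be closed, let $L\subset\C^N$ be a real subspace of codimension $q+1$, and consider
\[
(T\times\C^N)\setminus(Z\times L)\to T .
\]
The fibers are homotopy $q$-spheres over $Z$ and are contractible elsewhere. The only reduced homology sheaf is $\tilde\cL_q=R_Z$, so the third term of \eqref{les} is $H^{k-q}_Z(T,\cO(M))$.

Now take any module and any set $\Sigma$ with $\dep\Sigma\le n-q$. By the definition of depth we may choose $T$ and $Z$, with $Z$ lying over $\Sigma$, so that this term is nonzero for some $k\le n$. Then $VE$ is not an $n$-isomorphism. Thus \eqref{hyp} is the weakest bound on the size of the exceptional sets which implies the theorem. Taking for $Z$ a complex linear subspace of codimension $n-q$, we see that measure zero cannot be replaced by locally finite measure in case (c).

Next let $T=\C$, $Z=\{0\}$, $q=n$ and $\cO(M)=\cO$. Then \eqref{hyp} holds, and $H^{n+1}(\cD,M)\cong\cO(\C^*)/\cO(\C)$. All of these classes vanish on every fiber, but the image of $VE$ is zero. So the two descriptions of the image in Theorem \ref{main} do require different hypotheses.

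Regularity is needed as well. The module
\[
(\C^d\times\Z)\setminus\big(\{0\}\times(\Z\setminus\{0\})\big)\to\C^d
\]
is separated, but its section $1$ does not extend over the origin. So the origin has depth one for every $d\ge1$.
\end{exmp}

\begin{exmp}[The fibers alone do not decide]\label{wild}
Let $a_0,a_1,\ldots$ be an enumeration of $\Q$. Write $x=\operatorname{Re}z$ and $w=u+iv$, and put
\[
\Omega=\{|v|>1\}\cup\bigcup_{k\ge0}\{2k<u<2k+1\},\qquad I_k^\pm=\{2k\le u\le2k+1,\ v=\pm\tfrac12\}.
\]
Thus $\Omega$ consists of two half planes joined by bridges, and each $I_k^\pm$ cuts the $k$th bridge. Define open subsets of $\C^2$ by
\begin{align*}
Y&=(\C\times\Omega)\setminus\bigcup_k\big(\{x\le a_k\}\times I_k^+\ \cup\ \{x\ge a_k\}\times I_k^-\big),\\
Y'&=(\C\times\Omega)\setminus\bigcup_k\big(\C\times I_k^+\ \cup\ \{x=a_k\}\times I_k^-\big),
\end{align*}
and project them to the $z$-plane. In both cases the fiber is biholomorphic to a union of two discs when $x$ is irrational, and of three discs when $x$ is rational.

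On $Y'$, the sign of $v-\frac12$ is a locally constant function which does not come from the base. So $VE$ is not surjective in degree $0$.

On $Y$, let $g$ be a function which is locally constant along the fibers. Let $g_\pm(z)$ and $g_k(z)$ be its values at $w=\pm2i$ and $w=2k+\frac12$. Then $g_k=g_-$ for $x<a_k$, and $g_k=g_+$ for $x>a_k$. By continuity $g_+=g_-$ on each line $x=a_k$, and hence everywhere. It follows that $g$ comes from the base. The same argument works after any submersive base change, and the Leray spectral sequence gives injectivity in degree $1$. So for $Y$, with coefficients in $\cO$, the map $VE$ is a universal $0$-isomorphism. This example works in both categories.
\end{exmp}

\section{Higher Groupoids and Double Groupoids}\label{higher}

In this section the coefficients are the functions with values in an abelian Lie group $A$, and depth refers to the corresponding trivial module. We will use the following observation twice. If a map of cosimplicial cochain complexes is an $n$-isomorphism at each level, then so is the map of total complexes, since the cones have no cohomology in degrees $\le n$.

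\begin{theorem}
Let $f:H_\bullet\to G_\bullet$ be a map of Lie $\infty$-groupoids such that $f_0$ is a submersion and the maps
\[
H_k\to H(\Lambda^k_i)\times_{G(\Lambda^k_i)}G_k,\qquad k\ge1,
\]
are surjective submersions. Define $\Sigma_q\subset G_0$ using the simplicial fibers $F_x$. If \eqref{hyp} holds, then $H^*(G_\bullet,\cO(A))\to H^*(H_\bullet,f^{-1}\cO(A))$ is an $n$-isomorphism.
\end{theorem}

\begin{proof}
Following Dress \cite{Dress}, let
\[
W_{p,r}=H(\Delta^p\times\Delta^r)\times_{G(\Delta^p\times\Delta^r)}G_p ,
\]
with projection $\pi$ to $G_p$. A simplicial contraction of $\Delta^r$ makes $H_\bullet\to W_{\bullet,r}$ a simplicial homotopy equivalence over $G_\bullet$. Hence $H^*(W,\pi^{-1}\cO(A))\cong H^*(H_\bullet,f^{-1}\cO(A))$. It therefore suffices to show that $W_{p,\bullet}\to G_p$ induces an $n$-isomorphism for each $p$.

The inclusions
\[
\{(0,0)\}\subset\Delta^p\times\Delta^r,\qquad(\{0\}\times\Delta^r)\cup(\Delta^p\times\partial\Delta^r)\subset\Delta^p\times\Delta^r
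\]
are obtained by filling finitely many horns \cite[\S3]{BG}. By the first, $W_{p,r}$ is a manifold and $\pi$ is a submersion. By the second, the fiber of $W_{p,\bullet}$ over a simplex with first vertex $x$ is a hypercover of $F_x$. A hypercover induces an isomorphism in cohomology with any constant coefficients \cite[\S5.3]{Deligne}, and hence in homology.

Now apply Lemma \ref{simplices} to $\Tot C(W_{p,\bullet}/G_p)$ on the site of manifolds over $G_p$. As in Section \ref{homology}, we obtain the sequences \eqref{les} and \eqref{localss}, and the stalks of the $q$th reduced homology sheaf vanish outside the preimage of $\Sigma_q$. Lemma \ref{ext} completes the proof.
\end{proof}

Next let $N_{p,r}$ be the nerve of a double Lie groupoid, with $p$ the vertical degree. As in \cite{L2}, the double source map is assumed to be a surjective submersion. Let $\mathfrak v_r$ be the Lie algebroid of the vertical groupoid $N_{\bullet,r}$. The cohomology of the LA-groupoid is the total hypercohomology of the Chevalley--Eilenberg complexes of the $\mathfrak v_r$ with coefficients in $A$.

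Let $\kappa:N_{p+1,r}\to N_{p,r}$ forget the first vertical vertex. Translating Lie algebroid forms along the fibers of $\kappa$ is natural in $r$, and it identifies $H^*(\mathfrak v_r,A)$ with $H^*(N_{\bullet+1,r},\kappa^{-1}\cO(A))$ \cite[Part 1]{L2}. So the cohomology of the LA-groupoid is $H^*(N_{\bullet+1,\bullet},\kappa^{-1}\cO(A))$, and we define the van Est map to be the inverse image under $\kappa$.

\begin{corollary}
Suppose that the vertical source map $N_{1,\bullet}\to N_{0,\bullet}$, viewed as a homomorphism of horizontal groupoids, satisfies \eqref{hyp}. Then the van Est map from the cohomology of the double groupoid to that of its LA-groupoid is an $n$-isomorphism. In particular this holds if the vertical source fibers are $n$-connected.
\end{corollary}

\begin{proof}
The condition on the double source map says that the vertical source is a submersion of Lie groupoids. Vertical inversion identifies it with the vertical target. For each $p$, the map $\kappa:N_{p+1,\bullet}\to N_{p,\bullet}$ is the base change of one of these along a vertex map. It is thus a submersion whose exceptional sets are preimages of the $\Sigma_q$ under a submersion, and it satisfies \eqref{hyp}. Apply Theorem \ref{main} for each $p$.
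\end{proof}

\appendix
\section{Removable Singularities}

Call a compact set $K\subset\C^d$ \emph{$m$-null} if its projection onto any $m$ of the coordinates has Lebesgue measure zero. For $m=0$ this means that $K$ is empty, and for $m>d$ it is no condition. Projections are Lipschitz, so a compact set of zero $2m$-dimensional Hausdorff measure is $m$-null.

\begin{theorem}\label{removable}
Let $1\le m\le d$, and let $K'\subset K\subset\C^d$ be compact, with $K$ $m$-null. Then $H^j_{K\setminus K'}(\C^d,\cO)=0$ for $j\le d-m$.
\end{theorem}

The corresponding statement for analytic sets is Scheja's theorem \cite{Scheja}, and the case $j=1$ is Shiffman's extension theorem \cite{Shiffman}. Removable singularities of higher cohomology classes were studied by Harvey \cite{Harvey}. We give a full proof of the form that we need. The idea is to build neighborhoods of $K$ out of Stein open sets, in such a way that the Mayer--Vietoris sequence costs only $m-1$ degrees.

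\begin{definition}
For $v:\C^d\to\mathbb R\cup\{+\infty\}$, let $\dom v=\{v<\infty\}$. Call $v$ \emph{basic} if $\dom v$ is a pseudoconvex open set, possibly empty or disconnected, on which $v$ is smooth and plurisubharmonic.

Let $\cP_{-1}=\{+\infty\}$. For $k\ge0$, let $\cP_k$ be the smallest class which contains $\cP_{k-1}$ and the basic functions, and which contains $\min(v,w)$ whenever $v,w\in\cP_k$ and $\max(v,w)\in\cP_{k-1}$. $\blacksquare$
\end{definition}

All of these functions are upper semicontinuous. Consider the following operations: multiplying by a positive constant; adding a basic function; pulling back by a linear projection; and \emph{truncating}, which means setting $v=+\infty$ wherever $v+|z|^2\ge\varepsilon$. Each of them preserves basic functions and $+\infty$, and commutes with $\min$ and $\max$. By induction, each preserves $\cP_k$.

\begin{lemma}\label{MV}
If $v\in\cP_k$ and $a<b$ are real, then $H^j_c(\{a\le v<b\},\cO)=0$ for $j<d-k$.
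\end{lemma}

\begin{proof}
Write $E(v)=\{a\le v<b\}$. For $k=-1$ this set is empty. Let $v$ be basic. The sets $\{v<a\}\subset\{v<b\}$ are Stein. By Serre duality \cite{Serre}, their groups $H^j_c(\,\cdot\,,\cO)$ vanish for $j\ne d$, and for $j=d$ they are dual to the spaces of holomorphic $d$-forms. The smaller set is Runge in the larger one \cite[Thm.~4.3.2]{Hormander}, so the map on $H^d_c$ is injective. Hence $H^j_c(E(v),\cO)=0$ for $j<d$.

In general, the quotient of the Mayer--Vietoris sequences of the sublevel sets at $b$ and at $a$ is an exact sequence of sheaves
\[
0\to\cO_{E(\max(v,w))}\to\cO_{E(v)}\oplus\cO_{E(w)}\to\cO_{E(\min(v,w))}\to0 .
\]
Its long exact sequence proves the lemma by induction on $k$ and on the construction of $\cP_k$.
\end{proof}

\begin{lemma}\label{approx}
Let $K\subset\C^d$ be compact and $m$-null, with $m\ge0$. Let $u$ be a smooth real function with bounded second derivatives, and let $\varepsilon>0$. Then there is a $v\in\cP_{m-1}$ such that $K\subset\dom v$ and $u\le v<u+\varepsilon$ on $\dom v$.
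\end{lemma}

\begin{proof}
We begin with two remarks. First, it is enough to treat $u=-|z|^2$. Indeed, $u+c|z|^2$ is plurisubharmonic for some $c>0$. If $v_0$ works for $-|z|^2$ and $\varepsilon/c$, then $cv_0+u+c|z|^2$ works for $u$ and $\varepsilon$.

Secondly, if the lemma holds for $K$, then for $u=-|z|^2$ we can arrange that $\dom v$ lies in a given open neighborhood $W$ of $K$. Choose a smooth $\chi\ge0$ which is zero on $K$ and equals $\varepsilon$ outside a compact subset of $W$. Apply the lemma to $\chi-|z|^2$, and truncate.

We now use induction on $d$, with $u=-|z|^2$. If $m=0$ take $v=+\infty$, and if $d=0<m$ take $v=0$. Let $d,m\ge1$, and write $z=(t,w)\in\C\times\C^{d-1}$. The projection of $K$ to $\C^{d-1}$ is $m$-null. So there is a $v'\in\cP_{m-1}$ whose domain contains this projection, with $0\le v'+|w|^2<\varepsilon$ on $\dom v'$.

By Fubini's theorem, the slice $K_a=\{w:(a,w)\in K\}$ is $(m-1)$-null for almost every $a$. For such an $a$, choose $v_a\in\cP_{m-2}$ with
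\[
K_a\subset\dom v_a\subset\dom v',\qquad0\le v_a+|w|^2<\varepsilon\ \text{ on }\dom v_a .
\]
By compactness, $K_t\subset\dom v_a$ for all $t$ sufficiently close to $a$.

Let $D$ be an open disc containing the projection of $K$ to the $t$-plane. By the Vitali covering theorem, we can cover $D$ up to arbitrarily small area by finitely many disjoint open discs $D_i$, centered at such points $a_i$. We take their radii less than $\sqrt\varepsilon$, and so small that $K_t\subset\dom v_{a_i}$ for $t\in D_i$. Removing slightly smaller concentric closed discs from $D$ leaves an open set $U$ of arbitrarily small area. Put
\[
\lambda(t)=\frac2\pi\int_U\log|t-s|\,dA(s).
\]
By the Cauchy--Schwarz inequality we may assume that $|\lambda|<\varepsilon/2$ on $D$. Since $\Delta\lambda=4$ on $U$, the function $h=\lambda+\varepsilon/2-|t|^2$ is harmonic on $U$, and there $0\le h+|t|^2<\varepsilon$. Define
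\begin{align*}
\varphi(t,w)&=h(t)+v'(w)&&\text{for }t\in U,\\
\psi(t,w)&=2\varepsilon+|t-a_i|^2-|t|^2+v_{a_i}(w)&&\text{for }t\in D_i,
\end{align*}
and let both be $+\infty$ elsewhere.

The terms involving $t$ are harmonic on open subsets of the plane, so they are basic. Therefore $\varphi\in\cP_{m-1}$, and $\psi\in\cP_{m-2}$ because the $D_i$ are disjoint. On their respective domains,
\[
0\le\varphi+|z|^2<2\varepsilon,\qquad2\varepsilon\le\psi+|z|^2<4\varepsilon .
\]
Since $\dom v_{a_i}\subset\dom v'$, it follows that $\max(\varphi,\psi)$ equals $\psi$ for $t\in U$ and $+\infty$ otherwise. This is the sum of $\psi$ and a basic function, so it lies in $\cP_{m-2}$. Hence $v=\min(\varphi,\psi)$ lies in $\cP_{m-1}$. Its domain contains $K$, because $U$ and the $D_i$ cover $D$. It satisfies the required inequalities with $4\varepsilon$ in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{removable}]
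Let $W$ and $W'$ be bounded open neighborhoods of $K$ and $K'$. Choose smooth functions $\chi,\chi':\C^d\to[0,1]$ which vanish on $K$ and $K'$ and equal $1$ outside $W$ and $W'$, respectively. Apply Lemma \ref{approx} with $u=\chi+\chi'$ and $\varepsilon=1$. The open sets $\Omega=\{v<2\}$ and $\Omega'=\{v<1\}$ satisfy
\[
K\subset\Omega\subset W,\qquad K'\subset\Omega'\subset W'.
\]
By Lemma \ref{MV}, $H^j_c(\Omega\setminus\Omega',\cO)=0$ for $j\le d-m$.

Choose such pairs $(\Omega_\nu,\Omega'_\nu)$ shrinking to $(K,K')$, each set containing the closure of its successor. Since $\Z_K=\varinjlim\Z_{\bar\Omega_\nu}$, we have
\[
R\Gamma_K(\C^d,\cO)=R\varprojlim R\Gamma_{\bar\Omega_\nu}(\C^d,\cO)=R\varprojlim R\Gamma_c(\Omega_\nu,\cO).
\]
The second equality holds because, on a flabby resolution of $\cO$, the two towers of subcomplexes are interleaved. The same formula holds for $K'$, compatibly with the inclusions. Taking cones gives
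\[
R\Gamma_{K\setminus K'}(\C^d,\cO)=R\varprojlim R\Gamma_c(\Omega_\nu\setminus\Omega'_\nu,\cO).
\]
The complexes on the right have no cohomology in degrees $\le d-m$, so neither does their derived limit.
\end{proof}

\end{document}
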